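\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title[Stochastic wave equation at every H\"older order]{Stochastic wave equation with noise coefficient of any H\"older order: well-posedness, small mass limit and sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak existence and uniqueness in law for the stochastic wave equation
$$\mu\,\partial_t^2u=\Delta u-\zeta\,\partial_tu+b(t,x,u)+g(t,x,u)\dot W$$
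on $[0,1]$, driven by space-time white noise, when $g$ is non-degenerate and H\"older continuous in $u$ of any order $\beta>0$. The range known before was $\beta>\frac34$. The proof applies to general Volterra kernels, and it gives the Smoluchowski--Kramers approximation for all $\beta>0$. The result is optimal on the H\"older scale in two senses. For every $\beta<1$ there is a non-degenerate $\beta$-H\"older coefficient for which no strong solution exists. For bounded non-degenerate coefficients, that is for $\beta=0$, uniqueness in law can fail.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic wave equation on $[0,T]\times[0,1]$,
\begin{equation}\label{wave}
\begin{aligned}
&\mu\,\partial_t^2u=\Delta u-\zeta\,\partial_tu+b(t,x,u)+g(t,x,u)\dot W,\\
&u(t,0)=u(t,1)=0,\qquad u(0,\cdot)=u_0\in H_0^1,\qquad \partial_tu(0,\cdot)=v_0\in L^2,
\end{aligned}
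\end{equation}
with mass $\mu>0$, damping $\zeta\ge0$ and space-time white noise $\dot W$. Han \cite{Han23} proved that \eqref{wave} is well posed in law if $g$ is non-degenerate and $\beta$-H\"older in $u$ with $\beta>\frac34$. We determine what happens for every $\beta\in[0,1)$.

Our uniqueness proof uses little about the wave operator, so we work with a general mild equation. Let $D=[0,1]^d$ and $Q=[0,T]\times D$, with points $z=(t,x)$. Consider
\begin{equation}\label{mild}
u(z)=\varphi(z)+\int_QK_z(z')\,b(z',u(z'))\,dz'+\int_QK_z(z')\,g(z',u(z'))\,W(dz').
\end{equation}
The mild form of \eqref{wave} is the case where $d=1$, $K$ is the Green function and $\varphi$ is the free evolution of $(u_0,v_0)$; see Section \ref{kernel}.

\begin{Definition}
A \emph{weak solution} consists of a filtered probability space, a white noise $W$ relative to its filtration, and a continuous adapted field $u$ such that \eqref{mild} holds a.s.\ for each $z$. Integrals are in the sense of \cite{Walsh}. We identify $W$ with its Brownian sheet, so that $(u,W)\in C(Q)^2$. The solution is \emph{strong} if $u$ is a measurable function of $W$.
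\end{Definition}

Our first theorem gives well-posedness.

\begin{theorem}\label{main}
Assume the following.

$\mathbf{H1}$ We have $\varphi\in C(Q)$. Each $K_{(t,x)}\in L^2(Q)$ vanishes after time $t$, and for some $A,\gamma>0$,
$$\|K_z\|_{L^2}\le A,\qquad \|K_z-K_{z'}\|_{L^2}\le A|z-z'|^\gamma .$$

$\mathbf{H2}$ The functions $b,g:Q\times\R\to\R$ are Borel, and $|b(z,v)|+|g(z,v)|\le C_0(1+|v|)$.

$\mathbf{H3}$ For every $m$ there are $c,L>0$ and $\beta\in(0,1]$ such that, for $z\in Q$ and $|v|,|v'|\le m$,
$$|g(z,v)|\ge c,\qquad |g(z,v)-g(z,v')|\le L|v-v'|^\beta .$$

Then \eqref{mild} has a weak solution, and the law of $(u,W)$ is unique. In particular, this holds for \eqref{wave} under $\mathbf{H2}$ and $\mathbf{H3}$, for all $\mu>0$ and $\zeta\ge0$.
\end{theorem}

\begin{remark}
Assumption $\mathbf{H1}$ also holds for the heat equation on an interval with continuous initial data compatible with the boundary conditions. With $d=0$ it holds for the Volterra kernels $(t-s)^{H-1/2}$, $H>0$.
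\end{remark}

The second theorem concerns the small mass limit.

\begin{theorem}\label{SK}
Assume $\mathbf{H2}$ and $\mathbf{H3}$, and let $b(z,\cdot)$ be continuous for each $z$. Let $u^\mu$ solve \eqref{wave} with $\zeta=1$. As $\mu\to0$, $u^\mu$ converges in distribution in $C([0,T]\times[0,1])$ to the solution, unique in law, of
$$\partial_tu=\Delta u+b(t,x,u)+g(t,x,u)\dot W,\qquad u(t,0)=u(t,1)=0,\quad u(0,\cdot)=u_0 .$$
\end{theorem}

The third theorem shows that neither the conclusion nor the range of exponents in Theorem \ref{main} can be improved.

\begin{theorem}\label{sharp}
Consider \eqref{wave} with $\mu=1$, $\zeta=0$, $b=0$ and $u_0=v_0=0$.
\begin{enumerate}
\item[(a)] For every $\beta\in(0,1)$ there is a $\beta$-H\"older function $\sigma:\R\to[\frac12,\frac32]$, smooth away from $0$, with the following property. For $g=\sigma(u)$ and every $T>0$, pathwise uniqueness fails and there is no strong solution.
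\item[(b)] There is a bounded Borel function $g(t,u)\ge1$, smooth in $u$ for each $t$, for which uniqueness in law fails for every $T>0$.
\end{enumerate}
\end{theorem}

Thus, for non-degenerate noise, strong well-posedness holds throughout the $\beta$-H\"older class exactly when $\beta=1$. Weak well-posedness holds throughout the class exactly when $\beta>0$.

\begin{remark}
We leave two questions open. We have not been able to decide whether mere continuity of $g$ in $u$, uniform in $(t,x)$, gives uniqueness in law; our proof needs a power modulus. Also, \cite{Han23} allows non-local coefficients on a Hilbert space, whereas our improvement is for coefficients that act pointwise.
\end{remark}

\subsection{Related literature}

\subsubsection{Works on weak uniqueness}
In finite dimensions, a continuous elliptic covariance gives uniqueness in law \cite{SV}, and a measurable one need not \cite{Nad}. Bass and Perkins \cite{BP12} treated parabolic SPDEs whose coefficients depend on smooth averages of the solution.

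For the pointwise heat equation on the torus, Han lowered the threshold from $\frac34$ to $\frac23$ in \cite{Han26a}, and then reached every $\beta>0$ in \cite{Han26b}. The latter paper is the closest to ours. It combines a generalized coupling, spatial cancellation for the heat kernel, and a Gaussian expansion of finite depth in which each step inserts one new observation of the solution. Our identity \eqref{ito} is a step of the same kind. We close the whole infinite hierarchy by a determinant weight, and need neither a coupling nor lower bounds on the kernel. The paper \cite{Han26b} allows $L^2$ initial data, which we do not. It leaves open the Dirichlet heat equation, which Theorem \ref{SK} requires.

\subsubsection{Works on the wave equation and on pathwise uniqueness}
To our knowledge, the exponent $\frac34$ of \cite{Han23}, obtained by the coupling method of \cite{KS}, was the best available for \eqref{wave}. Irregular drifts with additive noise are treated in \cite{MP17,BGS}.

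For the heat equation, pathwise uniqueness holds when $\beta>\frac34$ \cite{MP11} and when $\beta=\frac34$ \cite{LXY}. It fails below $\frac34$ for coefficients that vanish \cite{MMP}. The critical exponent for the wave equation is raised as a question in \cite{GLMNS}, and Theorem \ref{sharp}(a) shows that for pathwise uniqueness it equals $1$. Barlow \cite{Bar} found non-degenerate one-dimensional SDEs without strong solutions for $\beta<\frac12$. For Volterra equations with power coefficients, see \cite{Hub,XZ}.

\subsubsection{Works on the small mass limit}
Lipschitz coefficients are treated in \cite{CF,Sal}, and distributional drifts with additive noise in \cite{BGS}. The result of \cite{Han23} assumes $\beta>\frac34$ and a H\"older drift, and gives convergence in $C([0,T];L^2)$.

\subsection{Plan of this paper}
We follow the perturbation and localization scheme of Stroock and Varadhan \cite{SV}. As in \cite{BP09}, we show that a supremum of differences between two laws is at most half of itself. The supremum runs over all finite lists of observations of the solution, blurred by a Gaussian of covariance $\Sigma$ and weighted by a small power of $\det\Sigma$. The point is that the total cost of the second derivatives in It\^o's formula is controlled by the growth of $\log\det\Sigma$, however long the list is.

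Section \ref{S2} contains this estimate. Theorems \ref{main}, \ref{SK} and \ref{sharp} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively.

\section{Stochastic estimates and Gaussian smoothing}\label{S2}

\subsection{Moments and compactness}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and fix $q\ge 4$ with $q\gamma>d+1$. Let $h$ be predictable with $\sup_z\|h(z)\|_q\le H$, and put $X_r(z)=\int_{[0,r]\times D}K_zh\,dW$. The Burkholder--Davis--Gundy (BDG) and Minkowski inequalities give
\begin{equation}\label{kolm}
\Big\|\sup_r|X_r(z)-X_r(z')|\Big\|_q\le CH|z-z'|^\gamma .
\end{equation}
The same bound holds with $dz'$ in place of $dW$. By Kolmogorov's criterion, $X$ has a version that is continuous in $(r,z)$ and H\"older in $z$, with H\"older norm bounded in $L^q(\Omega)$ by $CH$.

\begin{lemma}\label{moment}
Assume $\mathbf{H1}$ and $\mathbf{H2}$. For some $\gamma'>0$, every weak solution satisfies $\E\|u-\varphi\|_{C^{\gamma'}}^q\le C$, where $C$ depends only on $q,d,T,A,\gamma,C_0$ and $\|\varphi\|_\infty$. If $b$ and $g$ are uniformly Lipschitz in $v$, there is a unique strong solution.
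\end{lemma}

\begin{proof}
Comparing $K_{(t,x)}$ with $K_{((t-\epsilon)_+,x)}$ shows that
$$\omega(\lambda):=\sup_{(t,x)}\big\|K_{(t,x)}(s,y)e^{-\lambda(t-s)}\big\|_{L^2(ds\,dy)}\le A\epsilon^\gamma+Ae^{-\lambda\epsilon}\qquad\text{for every }\epsilon>0 .$$
Hence $\omega(\lambda)\to0$ as $\lambda\to\infty$. Let
\begin{equation}\label{Tm}
T_m=\inf\{t:\sup_x|u(t,x)|\ge m\}\wedge T .
\end{equation}
The finite number $N=\sup_{(t,x)}e^{-\lambda t}\|u(t,x)1_{t<T_m}\|_q$ satisfies $N\le C+C\omega(\lambda)N$. Take $\lambda$ large, let $m\to\infty$, and apply \eqref{kolm}. In the Lipschitz case, the Picard map is a contraction in the same weighted norm.
\end{proof}

\begin{lemma}\label{compact}
Let $(u_n,W_n)$ be weak solutions with data $(\varphi_n,K^n,b_n,g_n)$ satisfying $\mathbf{H1}$ and $\mathbf{H2}$ with common constants. Suppose that $\varphi_n\to\varphi$ uniformly and $K^n_z\to K_z$ in $L^2$ for each $z$. Suppose also that, for a.e.\ $z$, we have $(b_n,g_n)(z,v_n)\to(b,g)(z,v)$ whenever $v_n\to v$. Then $(u_n,W_n)$ is tight, and every limit point is a weak solution with data $(\varphi,K,b,g)$. The same holds for pairs of solutions driven by a common noise.
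\end{lemma}

\begin{proof}
Tightness follows from Lemma \ref{moment}. By Skorokhod's theorem we may assume that $(u_n,W_n)\to(u,W)$ uniformly, a.s. The increments of $W$ are independent of the past of $(u,W)$, since this property passes to the limit. Almost surely, $K_z^ng_n(\cdot,u_n)\to K_zg(\cdot,u)$ in $L^2(Q)$, and likewise for $b$. Convergence in probability of the noises, and of the integrands in $L^2(Q)$, implies convergence in probability of the stochastic integrals \cite[Lemma 2.1]{DGT}. So \eqref{mild} passes to the limit. The proof for pairs is identical.
\end{proof}

Mollifying in $v$, we obtain a weak solution whenever $b=0$ and $g$ is bounded and continuous in $v$.

\subsection{The martingale problem}
Let $I$ be the disjoint union of $Q$ and a second copy $Q'$. For $z\in Q'$, let $K_z$ be the indicator of the box $[0,z]$. These extra coordinates only serve to record the driving martingale measure. We may assume that the bounds of $\mathbf{H1}$ hold on both copies. Let $U$ be the coordinate process on $C([0,T];C(I))$, with natural filtration $(\mathcal F_r)$.

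Let $a:Q\times\R\to[0,\infty)$ be bounded, Borel and continuous in $v$. A law solves $\mathrm{MP}(r_0,\psi,a)$ if $U_r=\psi$ for $r\le r_0$, and the processes $U(z)$, $z\in I$, are martingales with
\begin{equation}\label{MP}
\langle U(z),U(z')\rangle_r=\int_{r_0}^r\!\int_DK_z(s,y)K_{z'}(s,y)\,a\big(s,y,U_s(s,y)\big)\,dy\,ds,\qquad r\ge r_0 .
\end{equation}
In $U_s(s,y)$, the point $(s,y)$ belongs to the first copy $Q$.

Solutions always exist. Indeed, take a weak solution $u$ of \eqref{mild} with $\varphi=\psi|_Q$, $b=0$ and $g=\sqrt a\,1_{t\ge r_0}$. Put $U_r(z)=\psi(z)+\int_{[0,r]\times D}K_zg(\cdot,u)\,dW$. Then $U_s(s,y)=u(s,y)$, and \eqref{MP} holds.

\subsection{The determinant estimate}
For a nonnegative definite matrix $\Sigma$, let $P_\Sigma$ denote convolution with the centered Gaussian of covariance $\Sigma$. We write $\partial_k$ for the derivative along a vector $k$.

\begin{lemma}\label{rankone}
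Let $\Sigma$ be positive definite, $k\in\R^n\setminus\{0\}$ and $|F|\le1$. Put $\ell=k^\top\Sigma^{-1}k$ and $\Sigma'=\Sigma-kk^\top/(2\ell)$. Then $\frac12\Sigma\le\Sigma'\le\Sigma$ and $\det\Sigma'=\frac12\det\Sigma$. Moreover,
$$\partial_k^2P_\Sigma F=P_{\Sigma'}F'\qquad\text{for some }F'\text{ with }|F'|\le4\ell .$$
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $kk^\top\le\ell\Sigma$. The determinant is $(1-\frac12)\det\Sigma$ by the rank-one formula. Write $P_\Sigma=P_{\Sigma'}P_{kk^\top/(2\ell)}$ and differentiate the second factor. With $Z$ standard normal, this gives
$$F'(\xi)=2\ell\,\E\big[(Z^2-1)F(\xi+Zk/\sqrt{2\ell})\big].\qedhere$$
\end{proof}

\begin{proposition}\label{key}
Given $0<\lambda\le\Lambda$, $L>0$ and $\beta\in(0,1]$, there is $\delta>0$ with the following property. Suppose that $a(z,v)=\bar a(z)+\tilde a(z,v)$, where $\bar a$ is Borel and
$$\lambda\le\bar a\le\Lambda,\qquad|\tilde a|\le\delta,\qquad|\tilde a(z,v)-\tilde a(z,v')|\le L|v-v'|^\beta .$$
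Then $\mathrm{MP}(r_0,\psi,a)$ has exactly one solution for every $(r_0,\psi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of $\tilde a$.} Assume $\delta\le L$, and let $\tau_j=2^{-j}$. With convolutions taken in $v$, put $c_0=P_1\tilde a$ and $c_j=(P_{\tau_j}-P_{3\tau_j})\tilde a$ for $j\ge1$. By telescoping,
\begin{equation}\label{LP}
\tilde a=\sum_{j\ge0}P_{\tau_j}c_j,\qquad|c_j|\le\theta_j:=\min\big(2\delta,\,L(2\tau_j)^{\beta/2}\big).
\end{equation}
Let $p=\beta/4$ and $M=1+\Lambda A^2$. By dominated convergence we can choose $\delta$ so small that
\begin{equation}\label{small}
\frac2{p\lambda}\sum_{j\ge0}\theta_j\Big(\frac{2M}{\tau_j}\Big)^p\le\frac12 .
\end{equation}

\emph{Step 2: the weighted supremum.} Let $\E^1,\E^2$ be the expectations under two solutions. An \emph{observation} is a pair $o=(r',z)\in[0,T]\times I$. Its value at time $r$ is $U_{r\wedge r'}(z)$, and its kernel is $K_o=K_z1_{[0,r']\times D}$. For a list $\mathbf o=(o_1,\dots,o_n)$, let $X_r^{\mathbf o}\in\R^n$ be the vector of values.

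For $r\in[r_0,T]$ and a positive definite $n\times n$ matrix $\Sigma$, call $(r,\mathbf o,\Sigma)$ \emph{admissible} if
$$\Sigma_{ii}+\Lambda\int_0^r\!\int_DK_{o_i}^2\le M\qquad(1\le i\le n).$$
Define
$$\mathcal D(r,\mathbf o,\Sigma)=\sup_{|F|\le1}\big|(\E^1-\E^2)P_\Sigma F(X_r^{\mathbf o})\big|,\qquad
S=\sup\ \mathcal D(r,\mathbf o,\Sigma)\det(\Sigma/M)^p .$$
The last supremum is over all admissible triples, of all lengths $n$. Hadamard's inequality gives $\det(\Sigma/M)\le1$, so $S\le2$. We shall prove that $S\le S/2$.

\emph{Step 3: inserting one observation.} Fix an admissible triple and $|F|\le1$. Put
$$k(s,y)=(K_{o_i}(s,y))_{i\le n},\qquad\Sigma_s=\Sigma+\int_s^r\!\int_D\bar a\,kk^\top,\qquad\ell(s,y)=k(s,y)^\top\Sigma_s^{-1}k(s,y).$$
Apply It\^o's formula to $P_{\Sigma_s}F(X_s^{\mathbf o})$ on $[r_0,r]$. All derivatives are bounded because $\Sigma_s\ge\Sigma$. The derivative in $s$ cancels the contribution of $\bar a$, and the initial value is the same under both laws. Hence
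\begin{equation}\label{ito}
(\E^1-\E^2)P_\Sigma F(X_r^{\mathbf o})=\frac12\int_{r_0}^r\!\int_D(\E^1-\E^2)\Big[\tilde a\big(s,y,U_s(s,y)\big)\,\partial^2_{k(s,y)}P_{\Sigma_s}F(X_s^{\mathbf o})\Big]dy\,ds .
\end{equation}

Fix $(s,y)$ with $k(s,y)\ne0$, and let $\mathbf o'$ be $\mathbf o$ followed by the observation $(T,(s,y))$. Apply Lemma \ref{rankone} to $\Sigma_s$ and $k(s,y)$, obtaining $\Sigma'$ and $F'$. By \eqref{LP}, the expression in square brackets equals
$$\sum_{j\ge0}P_{\Sigma'\oplus\tau_j}\big(F'\otimes c_j(s,y,\cdot)\big)(X_s^{\mathbf o'}).$$
Each triple $(s,\mathbf o',\Sigma'\oplus\tau_j)$ is admissible. For the old coordinates this follows from $\Sigma'\le\Sigma_s$ and $\bar a\le\Lambda$, and for the new one from $\tau_j\le1$. Also
$$\det\big((\Sigma'\oplus\tau_j)/M\big)=\frac{\tau_j}{2M}\det(\Sigma_s/M).$$
The definition of $S$ and \eqref{ito} therefore give
\begin{equation}\label{hier}
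\mathcal D(r,\mathbf o,\Sigma)\le2S\sum_{j\ge0}\theta_j\Big(\frac{2M}{\tau_j}\Big)^p\int_{r_0}^r\det(\Sigma_s/M)^{-p}\int_D\ell(s,y)\,dy\,ds .
\end{equation}

\emph{Step 4: the time integral.} By Jacobi's formula, for a.e.\ $s$,
$$\frac d{ds}\det(\Sigma_s/M)^{-p}=p\det(\Sigma_s/M)^{-p}\int_D\bar a\,\ell\,dy\ge p\lambda\det(\Sigma_s/M)^{-p}\int_D\ell\,dy .$$
So the integral in \eqref{hier} is at most $(p\lambda)^{-1}\det(\Sigma/M)^{-p}$. By \eqref{small}, $S\le S/2$, and thus $S=0$.

Every triple $(T,\mathbf o,\tau\,\mathrm{Id})$ with $0<\tau\le1$ is admissible. Letting $\tau\to0$ shows that the two laws have the same finite-dimensional distributions.
\end{proof}

\section{Existence and uniqueness in law}\label{S3}

\subsection{Localization}
We first record a standard fact. Suppose that $\mathrm{MP}(r,\psi,a)$ has a unique solution $\PP_{r,\psi}$ for every $(r,\psi)$. The graph of $(r,\psi)\mapsto\PP_{r,\psi}$ is closed, because $a$ is bounded and continuous in $v$. Hence this map is Borel. A law that solves the martingale problem up to a stopping time $\eta$ can then be continued by $\PP_{\eta,U_\eta}$ to a full solution \cite[Section 6.1]{SV}. Consequently:
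\begin{equation}\label{stopped}
\text{the law of a solution up to time $\eta$ is uniquely determined on }\mathcal F_\eta .
\end{equation}

\begin{proposition}\label{local}
Suppose $0<\lambda\le a\le\Lambda$ and $|a(z,v)-a(z,v')|\le L|v-v'|^\beta$. Then $\mathrm{MP}(r_0,\psi_0,a)$ has exactly one solution for every $(r_0,\psi_0)$.
\end{proposition}

\begin{proof}
Take $\delta$ from Proposition \ref{key}, and choose $\rho>0$ with $L\rho^\beta\le\delta$. For $\psi\in C(I)$ put
$$a_\psi(z,v)=a\big(z,\ (\psi(z)-\rho)\vee v\wedge(\psi(z)+\rho)\big).$$
Proposition \ref{key} applies to $a_\psi$, with $\bar a(z)=a(z,\psi(z))$. Define
$$\eta_0=r_0,\qquad\eta_{i+1}=\inf\{r\ge\eta_i:\|U_r-U_{\eta_i}\|_\infty\ge\rho\}\wedge T .$$

Suppose that two solutions agree on $\mathcal F_{\eta_i}$, and condition on $\mathcal F_{\eta_i}$. Almost surely, both conditional laws of the future solve $\mathrm{MP}(\eta_i,\psi,a)$ with $\psi=U_{\eta_i}$. (It suffices to check the martingale conditions for a countable dense set of $z$.) Up to time $\eta_{i+1}$ they also solve $\mathrm{MP}(\eta_i,\psi,a_\psi)$. By \eqref{stopped}, the two solutions agree on $\mathcal F_{\eta_{i+1}}$. Every continuous path has $\eta_i=T$ for large $i$, so induction finishes the proof.
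\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $b_m,g_m$ be obtained from $b,g$ by replacing $v$ with $(-m)\vee v\wedge m$. Proposition \ref{local} applies to $g_m^2$.

\emph{Uniqueness.} Let $(u,W)$ be a weak solution under $\PP$, and let $T_m$ be as in \eqref{Tm}. The field $h=(b_m/g_m)(\cdot,u)1_{t\le T_m}$ is bounded. By Girsanov's theorem, $d\widetilde W=dW+h\,dz$ is a white noise under an equivalent measure $\widetilde\PP$. Extend $\varphi$ by zero on $Q'$, and set
$$d\mathcal M=1_{t\le T_m}\,g_m(\cdot,u)\,d\widetilde W,\qquad U_r(z)=\varphi(z)+\int_{[0,r]\times D}K_z\,d\mathcal M .$$
Then $U_s(s,y)=u(s,y)$ for $s\le T_m$. In particular $T_m$ is a stopping time of $U$, and under $\widetilde\PP$ the process $U$ solves $\mathrm{MP}(0,\varphi,g_m^2)$ up to $T_m$. By \eqref{stopped}, the $\widetilde\PP$-law of $U$ is determined.

The coordinates of $U$ on $Q'$ determine $\mathcal M$. Up to $T_m$ we have
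$$dW=\frac{d\mathcal M}{g_m(\cdot,u)}-h\,dz,\qquad\frac{d\PP}{d\widetilde\PP}=\exp\Big(\int_Q\frac h{g_m(\cdot,u)}\,d\mathcal M-\frac12\int_Qh^2\Big).$$
These are measurable functionals of $U$, and they are the same for every solution. So the $\PP$-law of $(u,W)$ stopped at $T_m$ is determined by $(\varphi,K,b_m,g_m)$. Since $u$ is continuous, $T_m=T$ for large $m$, and uniqueness follows.

\emph{Existence.} Lemma \ref{compact} gives a weak solution with coefficients $(0,g_m)$. Girsanov's theorem then gives one with coefficients $(b_m,g_m)$; call its law $\PP_m$. By the preceding argument, $\PP_m$ and $\PP_{m'}$ agree up to $T_m$ when $m'\ge m$. Lemma \ref{moment} gives $\PP_m(T_m<T)\le C/m$. Hence $\PP_m$ converges in total variation. The limit agrees with $\PP_m$ up to $T_m$ for every $m$, so it is a weak solution of \eqref{mild}.

\subsection{The wave kernel}\label{kernel}
It remains to verify $\mathbf{H1}$ for \eqref{wave}. Let $e_k(x)=\sqrt2\sin(k\pi x)$ and $\alpha_k=k^2\pi^2$. Let $f_k$ and $h_k$ solve $\mu f''+\zeta f'+\alpha_kf=0$ with initial data $(0,1/\mu)$ and $(1,0)$ respectively. Set $f_k=0$ on $(-\infty,0)$. Then
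\begin{equation}\label{green}
\begin{aligned}
K_{(t,x)}(s,y)&=\sum_kf_k(t-s)e_k(x)e_k(y),\\
\varphi(t,x)&=\sum_k\big(\langle u_0,e_k\rangle h_k(t)+\mu\langle v_0,e_k\rangle f_k(t)\big)e_k(x).
\end{aligned}
\end{equation}
The energy $\mu f'^2+\alpha_kf^2$ is nonincreasing, so
\begin{equation}\label{energy}
|h_k|\le1,\qquad|f_k|\le(\mu\alpha_k)^{-1/2},\qquad|f_k'|\le1/\mu .
\end{equation}
Since $(u_0,v_0)\in H_0^1\times L^2$, the series for $\varphi$ converges uniformly. Moreover $K_{(0,x)}=0$ and
$$\|K_z-K_{z'}\|_{L^2}^2\le C_\mu\sum_k\min(k^{-2},|z-z'|^2)\le C_\mu'|z-z'| .$$
This gives $\mathbf{H1}$ with $\gamma=\frac12$ and completes the proof of Theorem \ref{main}.

\begin{remark}
The $L^2$-valued mild solutions of \eqref{wave} considered in \cite{Han23} are weak solutions in our sense. Indeed, the Green function of \eqref{wave} is bounded. After stopping when $\|u(t)\|_{L^2}$ becomes large, the moments of $u(z)$ are therefore bounded uniformly in $z$, and \eqref{kolm} gives a continuous version.
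\end{remark}

\section{The small mass limit}\label{S4}

We prove Theorem \ref{SK}. Take $\zeta=1$, and display the mass as a superscript. The heat equation corresponds to \eqref{green} with $\mu=0$ and $f_k^0(t)=h_k^0(t)=e^{-\alpha_kt}$ for $t\ge0$.

\begin{lemma}\label{uniform}
The data $(\varphi^\mu,K^\mu)$, $0\le\mu\le1$, satisfy $\mathbf{H1}$ with $\gamma=\frac14$ and a common constant $A$. As $\mu\to0$, we have $\varphi^\mu\to\varphi^0$ uniformly and $K_z^\mu\to K_z^0$ in $L^2$ for each $z$.
\end{lemma}

\begin{proof}
Let $\mu>0$, $f=f_k^\mu$ and $\alpha=\alpha_k$. Multiply the differential equation by $f'$, and then by $f$, and integrate. This gives $\int_0^\infty f'^2=1/(2\mu)$ and $\int_0^\infty f^2=1/(2\alpha)$.

The function $R(t)=\int_0^\infty f(s)f(s+t)\,ds$ solves the same equation for $t\ge0$, with $R(0)=1/(2\alpha)$ and $R'(0)=0$. So $R=h_k^\mu/(2\alpha)$. From $\mu R''+R'=-\alpha R$ and $|\alpha R|\le\frac12$ we obtain $|R'|\le\frac12$. Therefore
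$$\|f(\cdot+t)-f\|_{L^2(\R)}^2=2\big(R(0)-R(t)\big)\le\min(t,2/\alpha).$$
This bound and the identity $\int f^2=1/(2\alpha)$ also hold for $\mu=0$. Summing over $k$,
$$\|K^\mu_{(t,x)}-K^\mu_{(t',x')}\|_{L^2}^2\le C\sum_k\min\big(k^{-2},\,|t-t'|+|x-x'|^2\big)\le C\big(|t-t'|^{1/2}+|x-x'|\big).$$

The Fourier transform of $f_k^\mu$ is $(\alpha_k-\mu\omega^2+i\omega)^{-1}$. It converges pointwise as $\mu\to0$, and its $L^2$ norm does not depend on $\mu\ge0$. Hence $f_k^\mu\to f_k^0$ in $L^2(\R)$. Since $\sum1/\alpha_k<\infty$, it follows that $K_z^\mu\to K_z^0$. It also follows that $h_k^\mu=2\alpha_kR\to h_k^0$ uniformly. Finally, \eqref{energy} gives $|h_k^\mu|\le1$ and $|\mu f_k^\mu|\le(\mu/\alpha_k)^{1/2}$, so $\varphi^\mu\to\varphi^0$ uniformly.
\end{proof}

By Lemmas \ref{compact} and \ref{uniform}, the family $u^\mu$ is tight as $\mu\to0$, and each limit point solves the heat equation. Theorem \ref{main}, applied to $(\varphi^0,K^0)$, shows that there is only one limit law. This proves Theorem \ref{SK}.

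\section{Sharpness}\label{S5}

\subsection{Light cones}
Throughout this section $\mu=1$, $\zeta=0$, $b=0$ and $u_0=v_0=0$. Let $\Gamma(t,x)=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}$. For bounded $g(t,v)$ that is uniformly Lipschitz in $v$, consider the equation on the whole line,
\begin{equation}\label{line}
u(z)=\frac12\int_{\Gamma(z)}g\big(s,u(s,y)\big)\,W(ds,dy).
\end{equation}
Picard iteration shows that $u(z)$ is a function of the noise in $\Gamma(z)$. It also shows that $u$ agrees with the solution of \eqref{wave} on the triangle $\Gamma(\frac12,\frac12)$. The joint law of any two such solutions with the same noise is invariant under spatial translations and reflections.

Let $H$ be a bounded predictable field such that each $H(z)$ is a function of the noise in $\Gamma(z)$, and put $X(z)=\frac12\int_{\Gamma(z)}H\,dW$. Along the characteristic $z_t=(t,t)$, the cones $\Gamma(z_t)$ increase. The noise outside $\Gamma(z_s)$ is still white when the filtration is enlarged by the noise inside. Hence $X(z_t)$ is a continuous martingale for the filtration generated by $W|_{\Gamma(z_t)}$, with bracket $\frac14\int_{\Gamma(z_t)}H^2$. Thus
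\begin{equation}\label{char}
\frac d{dt}\langle X(z_\cdot)\rangle_t=\frac12\int_0^tH(s,2t-s)^2\,ds .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}(a)}
Fix $\vartheta$ with $1<\vartheta<\frac{1+\beta}{2\beta}$. For $n\ge n_0$, where $n_0$ will be large, put
$$\epsilon_n=e^{-\vartheta^n},\quad\delta_n=\epsilon_n^\beta,\quad t_n=e^{-n^3},\quad r_n=e^{n^2}t_n,\quad I_n=[t_n,2t_n].$$
Note that $r_{n+1}=e^{-2n^2-n}t_n$. Let $\mathcal K_n$ be the set of integers $k$ with $\delta_n^{-1/2}\le2^k\le\epsilon_n^{-1}$, and let $m_n=|\mathcal K_n|\le C\vartheta^n$.

Choose smooth functions $0\le\chi_n\le1$ supported in $\{r_{n+1}<|v|<r_n\}$, equal to $1$ on $\{2r_{n+1}\le|v|\le r_n/2\}$, with $|\chi_n'|\le C/r_{n+1}$. Define
$$S_n(v)=\frac1{m_n}\sum_{k\in\mathcal K_n}\cos(2^kv),\qquad\sigma=1+\sum_{n\ge n_0}\delta_n\chi_nS_n .$$
The $n$th summand is bounded by $\delta_n$ and has Lipschitz constant at most $2\delta_n/\epsilon_n$. So its $\beta$-H\"older seminorm is at most $2$. The supports are disjoint, so $\sigma$ is $\beta$-H\"older. It is smooth away from $0$ and takes values in $[\frac12,\frac32]$.

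Fix $N\ge n_0$, and let $\sigma_N$ be the partial sum over $n\le N$. Let $u$ and $\tilde u$ solve \eqref{line} with the same noise and the following coefficients. Up to time $2t_{N+1}$, the coefficient is $1$ for $u$ and $1+\delta_{N+1}$ for $\tilde u$. Afterwards both use $\sigma_N$. Write $G,\widetilde G$ for the two coefficients evaluated along the solutions, and put $w=u-\tilde u$. Define
$$V_n=\int_{I_n}(G-\widetilde G)^2(z_t)\,dt,\qquad\kappa_n=\frac{\delta_n^2t_n}{18\,m_n^2n^2},\qquad p_n=\PP(V_n<\kappa_n).$$
By construction $p_{N+1}=0$. We will show that
\begin{equation}\label{rec}
p_n\le p_{n+1}+Cn^{-2}\qquad(n_0\le n\le N).
\end{equation}
Here and below, constants do not depend on $n$, $n_0$ or $N$.

\emph{Step 1: a priori bounds.} For $t\le2t_n$, the variable $u(t,x)$ is the terminal value of a martingale with bracket at most $4t_n^2$. Hence
$$\PP(|u(t,x)|>r_n/2)\le2\exp(-e^{2n^2}/32)\le\delta_n^2 .$$
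Outside this event $|G-1|\le\delta_n$. The same holds for $\tilde u$. By the It\^o isometry, for $t\le2t_n$ and $z=(t,x)$,
\begin{equation}\label{apriori}
\E(G(z)-1)^2,\ \E(\widetilde G(z)-1)^2\le2\delta_n^2,\qquad\E w(z)^2\le\delta_n^2 .
\end{equation}
Likewise, $u(z)$ and $\tilde u(z)$ are within $\delta_n$ in $L^2(\Omega)$ of $\frac12W(\Gamma(z))$, which is Gaussian with variance $t^2/4$. So for $t\in I_n$,
$$\PP(|u(z)|<2r_{n+1})\le Cr_{n+1}/t_n+\delta_n^2/r_{n+1}^2\le e^{-n^2},$$
and similarly for $\tilde u$. Thus, at each point with $t\in I_n$,
\begin{equation}\label{good}
G-\widetilde G=\delta_n\big(S_n(u)-S_n(\tilde u)\big)\quad\text{with probability at least }1-Ce^{-n^2}.
\end{equation}

\emph{Step 2: averaging along a characteristic.} We now evaluate all fields at $z_t$. We have
$$\cos(2^ku)-\cos(2^k\tilde u)=\operatorname{Re}\big[e^{i2^ku}(1-e^{-i2^kw})\big].$$
Squaring the sum over $k$ gives
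\begin{equation}\label{square}
m_n^2\big(S_n(u)-S_n(\tilde u)\big)^2=\sum_{k\in\mathcal K_n}\big(1-\cos(2^kw)\big)+\mathcal R .
\end{equation}
Here $\mathcal R$ is a sum of at most $8m_n^2$ terms $\pm\frac12\operatorname{Re}e^{i(\lambda u+\nu w)}$, where $\lambda=2^k\pm2^l\ne0$. In each term $|\lambda|\ge\delta_n^{-1/2}$ and $|\nu|\le2|\lambda|$.

For such a term, $Y=u+(\nu/\lambda)w$ is a martingale along the characteristic. By \eqref{char} and \eqref{apriori}, its bracket has a density $q_t$ with $q_t\le Ct$ and $\E|q_t-t/2|\le C\delta_nt$ on $I_n$. It\^o's formula for $e^{i\lambda Y}/t$ reads
$$\int_{I_n}e^{i\lambda Y}\frac{q_t}{2t}\,dt=\frac i\lambda\int_{I_n}\frac{e^{i\lambda Y}}t\,dY-\frac1{\lambda^2}\Big[\frac{e^{i\lambda Y}}t\Big]_{t_n}^{2t_n}-\frac1{\lambda^2}\int_{I_n}\frac{e^{i\lambda Y}}{t^2}\,dt .$$
Consequently
$$\E\Big|\int_{I_n}e^{i\lambda Y}dt\Big|\le C\big(\delta_n^{1/2}+\delta_n/t_n+\delta_nt_n\big)\le C\delta_n^{1/2}.$$

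If $\epsilon_n\le|w|\le\delta_n^{1/2}$, then $2^k|w|\in[\frac12,2]$ for some $k\in\mathcal K_n$. In that case the sum in \eqref{square} is at least $1-\cos\frac12>\frac19$. Also $\PP(|w|>\delta_n^{1/2})\le\delta_n$ by \eqref{apriori}. Let $B_n$ be the proportion of times $t\in I_n$ with $|w(z_t)|<\epsilon_n$. Combining these facts with \eqref{good} and $|S_n|\le1$, we get
$$V_n\ge\delta_n^2t_n\Big(\frac{1-B_n}{9m_n^2}-\mathcal E_n\Big),\qquad\mathcal E_n\ge0,\quad\E\mathcal E_n\le Ce^{-n^2}.$$
So $V_n\ge\kappa_n$ unless $B_n>1-n^{-2}$ or $\mathcal E_n>(18m_n^2n^2)^{-1}$. By Markov's inequality,
\begin{equation}\label{pn}
p_n\le\frac{\E B_n}{1-n^{-2}}+Cm_n^2n^2e^{-n^2}\le\E B_n+Cn^{-2}.
\end{equation}

\emph{Step 3: the difference spends little time near zero.} By \eqref{char}, for $t\in I_n$,
$$\frac d{dt}\langle w\rangle_t\ge\frac12\int_{I_{n+1}}(G-\widetilde G)^2(s,2t-s)\,ds .$$
By translation and reflection invariance, the last integral has the law of $V_{n+1}$. Let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''=1_{(-\epsilon_n,\epsilon_n)}$. The It\^o--Tanaka formula and \eqref{apriori} give
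$$\E\int_0^{2t_n}1_{|w|<\epsilon_n}\,d\langle w\rangle=2\E\Phi(w(z_{2t_n}))\le2\epsilon_n\delta_n .$$
Separate the times at which the bracket density is below $\kappa_{n+1}/2$ from the others. This yields
$$\E B_n\le p_{n+1}+\frac{4\epsilon_n\delta_n}{t_n\kappa_{n+1}}\le p_{n+1}+\exp\big(-(1+\beta-2\beta\vartheta)\vartheta^n+Cn^3\big).$$
Since $1+\beta>2\beta\vartheta$, this and \eqref{pn} prove \eqref{rec}.

\emph{Step 4: passage to the limit.} For $n_0$ large, \eqref{rec} gives $p_n\le\frac12$, and so $\E V_n\ge\kappa_n/2$, for all $n_0\le n\le N$. The cone $\Gamma(3t_n,\frac12)$ has width at least $2t_n$ at every time in $I_n$. By the It\^o isometry and translation invariance,
\begin{equation}\label{apart}
\E w(3t_n,\tfrac12)^2\ge\tfrac14\cdot2t_n\cdot\E V_n\ge t_n\kappa_n/4 .
\end{equation}
This bound is independent of $N$, and it also holds for the corresponding solutions of \eqref{wave}.

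Let $N\to\infty$ along a subsequence. Lemma \ref{compact} gives two solutions of \eqref{wave} with coefficient $\sigma$, driven by the same noise. Fourth moments are bounded, so \eqref{apart} passes to the limit for every $n$ with $3t_n\le T$. Thus pathwise uniqueness fails.

Suppose that some solution had the form $u=\Psi(W)$. By uniqueness of the joint law in Theorem \ref{main}, every solution would satisfy the same relation. This contradicts \eqref{apart}.\qed

\subsection{Proof of Theorem \ref{sharp}(b)}
We build thin time layers, each of which measures the variance produced by the previous one. The resulting recursion preserves both a low state and a high state.

Let $B\ge1$ be a constant such that $\E X^4\le B\,\E\langle X\rangle^2$ for continuous martingales started at $0$. Put
$$\pi_1=\frac1{8B},\qquad c=\frac{\sqrt{\pi_1}}4,\qquad\pi_0=\frac{c^4}{2B}<\pi_1 .$$
Let $0\le\chi\le1$ be smooth, equal to $0$ on $[-c,c]$ and to $1$ outside $[-2c,2c]$. For large $L$ and $n\ge1$, put
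$$t_n=L^{-n},\qquad J_n=[t_n,(1+L^{-2})t_n],\qquad s_n=t_n\sqrt{L/2}.$$
Define
$$g(t,v)=\sqrt{1+L^4\chi(v/s_n)}\quad\text{for }t\in J_n,\qquad g(t,v)=1\quad\text{at all other times}.$$
For $i\in\{0,1\}$, let $g^{N,i}$ be obtained by replacing $\chi$ with the constant $i$ on all layers $J_n$ with $n\ge N$. This coefficient is uniformly Lipschitz in $v$. Let $u$ be the corresponding solution of \eqref{line}.

Fix $n<N$ and $z\in J_n\times\R$. Then $y=u(z)/s_n$ is the terminal value of a martingale with bracket
$$\Theta=\frac1{2Lt_n^2}\int_{\Gamma(z)}g^{N,i}(s,u(s,x))^2\,ds\,dx .$$
In what follows, the constants in $O(\cdot)$ are absolute and deterministic. The cone $\Gamma(z)$ has area $O(t_n^2)$. Its intersections with layer $n$, and with the union of the layers beyond $n+1$, have area $O(L^{-4}t_n^2)$. Its intersection with layer $n+1$ has area $2L^{-3}t_n^2(1+O(1/L))$. Hence
$$\Theta=\bar\chi+O(1/L),$$
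where $\bar\chi$ is the average of $\chi(u/s_{n+1})$ over this last intersection. If $n+1=N$, then $\bar\chi=i$.

Points of layer $n+1$ at spatial distance greater than $4t_{n+1}$ have disjoint cones, so the values of $u$ there are independent. The intersection has width at least $t_n=Lt_{n+1}$. Therefore $\operatorname{Var}\bar\chi=O(1/L)$. With $m=\E\bar\chi$, we obtain
$$\E y^2=m+O(1/L),\qquad\E y^4\le B\big(m^2+O(1/L)\big).$$
For $L$ large enough, this has two consequences.

\emph{Low state.} If $m\le\pi_0$, then
$$\E\chi(y)\le c^{-4}\E y^4\le\pi_0/2+O(1/L)\le\pi_0 .$$

\emph{High state.} If $m\ge\pi_1$, then $\E y^2\ge\pi_1/2=8c^2$ and $\E y^4\le2B(\E y^2)^2$. The Paley--Zygmund inequality gives
$$\E\chi(y)\ge\PP\big(y^2\ge\tfrac12\E y^2\big)\ge\frac1{8B}=\pi_1 .$$

By downward induction from $n=N-1$, for all $n<N$ and $z\in J_n\times\R$,
$$\E\chi(u(z)/s_n)\le\pi_0\quad\text{if }i=0,\qquad\E\chi(u(z)/s_n)\ge\pi_1\quad\text{if }i=1 .$$
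For each $t>0$ we have $g^{N,i}(t,\cdot)=g(t,\cdot)$ once $N$ is large. Lemma \ref{compact} therefore gives two weak solutions of \eqref{wave} with coefficient $g$, one for each $i$. They satisfy the respective bounds at $z=(t_n,\frac12)$ whenever $t_n\le T$. Since $\pi_0<\pi_1$, their laws differ.\qed

\end{document}
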